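\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PY}{\mathbf{P}^{Y}}
\newcommand{\EY}{\mathbf{E}^{Y}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\e}{\mathrm{e}}

\title{\bf The front of branching Brownian motion with a randomly moving catalyst}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks
\maketitle

\begin{abstract}
We consider a branching Brownian motion in $\R^d$ whose particles split only near a catalyst, which itself moves as an independent Brownian motion. We determine the front of the population whenever the quenched growth rate $\lambda$ is positive, which is always so for $d\le2$. The particle cloud lies within Hausdorff distance $O(\log t)$ of an explicit union of balls. The maximal displacement in a given direction equals $\sqrt{\lambda/2}\,t$, plus a Gaussian term of order $t^{1/2}$, plus an asymptotically independent term of order $t^{1/3}$ governed by the maximum of Brownian motion minus a parabola. Given the path of the catalyst, the extremal particles converge to a Cox process, and the corresponding super-Brownian motion converges to a random multiple of an exponential profile.
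\end{abstract}

\section{Introduction and main results}

\subsection{Branching Brownian motion with a moving catalyst}

Let $d\ge1$ and $\rho>0$, and let $V:\R^d\to[0,\infty)$ be continuous, compactly supported and not identically zero. The \emph{catalyst} $Y=(Y_t)_{t\in\R}$ is a two-sided Brownian motion in $\R^d$ with $Y_0=0$, each coordinate having variance $\rho|t|$. Given $Y$, we start one particle at the origin at time $0$. Particles move as independent standard Brownian motions, and a particle at $x$ at time $t$ splits into two at rate
\[
V_t(x):=V(x-Y_t).
\]
Let $Z_t$ be the point measure of the positions at time $t$, and let $N_t$ be its total mass. We write $\PY$ for the law of $Z$ given $Y$, and $\PP$ for the joint law of $(Y,Z)$. Under $\PY_{s,x}$ the first particle starts from $x$ at time $s$. We are interested in the support of $Z_t$ and in
\[
H_t(\theta):=\max\{\theta\cdot x:\ x\in\operatorname{supp}Z_t\},\qquad\theta\in S^{d-1}.
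\]

For a catalyst at rest the front is well understood: see \cite{LS,BH,Bo,NS,Ni,HK}, and \cite{CH,Bu} for the lattice. Catalysts in motion have been studied mostly on the lattice and through the size of the population. For a single catalyst, G\"artner and Heydenreich \cite{GH} analysed the annealed Lyapunov exponents. Birkner and Sun \cite{BS} proved that the quenched exponent exists and is the free energy of the random walk pinning model, whose phase transition is still under study \cite{BL}. For a Poisson field of catalysts, see \cite{KS}. To our knowledge, the location and the fluctuations of the front generated by a single randomly moving catalyst have not been determined. This is the problem we solve.

\subsection{Notation and some facts}

Let $\BB(x,r)$ be the closed ball with centre $x$ and radius $r$. Fix $R>0$ such that $\operatorname{supp}V\subset D:=\BB(0,R)$, and put $D_t:=Y_t+D$ and $b:=\|V\|_\infty$. Constants $c,C,C_i$ are positive and deterministic, and $c,C$ may change from line to line.

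Let $(B,\Pi_{s,x})$ be a standard Brownian motion started from $x$ at time $s$, with semigroup $P_t$ and density $p_t$. For bounded measurable $f\ge0$, set
\[
Q_{s,t}f(x):=\Pi_{s,x}\Big[\e^{\int_s^tV_a(B_a)\,da}f(B_t)\Big],\qquad\text{so that}\quad P_{t-s}f\le Q_{s,t}f\le\e^{b(t-s)}P_{t-s}f .
\]
The many-to-one and many-to-two formulas read
\begin{equation}\label{moments}
\EY_{s,x}\langle f,Z_t\rangle=Q_{s,t}f(x),\qquad
\EY_{s,x}\big[\langle f,Z_t\rangle^2-\langle f^2,Z_t\rangle\big]=2\int_s^tQ_{s,a}\big(V_a(Q_{a,t}f)^2\big)(x)\,da .
\end{equation}
Define
\[
\nu_t(f):=Q_{0,t}f(0),\qquad\Lambda_t:=\log\EY N_t=\log\nu_t(1),\qquad\cS:=\{N_t\to\infty\}.
\]
Then $0\le\Lambda_t-\Lambda_s\le b(t-s)$ for $s\le t$. Differentiating the exponential in its upper limit gives
\begin{equation}\label{last}
\nu_t(f)=P_tf(0)+\int_0^t\nu_s(V_sP_{t-s}f)\,ds .
\end{equation}

The following continuum counterpart of results in \cite{BS} is proved in the Appendix.

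\begin{proposition}\label{p:lambda}
Almost surely, $\Lambda_t/t$ converges to a constant $\lambda\in[0,b]$, and
\[
\lambda\ge\sup\Big\{\int Vg^2-\frac{(1+\rho)^2}{2}\int|\nabla g|^2:\ g\in C_c^\infty(\R^d),\ \int g^2=1\Big\}.
\]
In particular $\lambda>0$ if $d\le2$, and also if $d\ge3$ and $V$ is multiplied by a large constant.
\end{proposition}

We assume that the mean population grows exponentially:
\begin{equation}\label{A}
\lambda>0.\tag{A}
\end{equation}
We put $v:=\sqrt{\lambda/2}$ and $\kappa:=\sqrt{2\lambda}=2v$. We shall see that $\PY(\cS)>0$ for almost every $Y$, and that $\PP(\cS)=1$ if $d\le2$.

\subsection{Main results}

About $\e^{\Lambda_s}$ particles leave the catalyst around time $s$. By time $t$ they fill a ball of radius
\[
r_t(s):=\sqrt{2(t-s)\Lambda_s}.
\]
The first theorem says that these balls account for the whole cloud.

\begin{theorem}\label{t:shape}
Assume \eqref{A} and let $K_t:=\bigcup_{0\le s\le t}\BB(Y_s,r_t(s))$. There is a constant $C$ such that, almost surely on $\cS$, for all large $t$,
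\[
|\log N_t-\Lambda_t|\le C\log t\qquad\text{and}\qquad d_{\mathrm{Haus}}(\operatorname{supp}Z_t,K_t)\le C\log t .
\]
In particular, uniformly in $\theta$,
\begin{equation}\label{var}
H_t(\theta)=\max_{0\le s\le t}\big\{\theta\cdot Y_s+r_t(s)\big\}+O(\log t).
\end{equation}
\end{theorem}

The maximum in \eqref{var} is attained near $s=t/2$. There the fluctuations of $(Y,\Lambda)$ compete with the curvature of $\sqrt{s(t-s)}$, and the two balance on a time window of length $t^{2/3}$. To state the outcome, define $\chi_t\in C(S^{d-1})$ by
\begin{equation}\label{expansion}
H_t(\theta)=vt+\theta\cdot Y_{t/2}+\frac{\Lambda_{t/2}-\lambda t/2}{\kappa}+t^{1/3}\chi_t(\theta).
\end{equation}

\begin{theorem}\label{t:fluct}
Assume \eqref{A}. The limit $\sigma^2:=\lim_{t\to\infty}\operatorname{Var}(\Lambda_t)/t$ exists and lies in $(0,\infty)$. Under $\PP(\,\cdot\mid\cS)$,
\[
\Big(\frac{Y_{t/2}}{\sqrt t},\ \frac{\Lambda_{t/2}-\lambda t/2}{\sqrt t},\ \chi_t\Big)\Longrightarrow(G,G',\chi)\qquad\text{in }\R^d\times\R\times C(S^{d-1}).
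\]
The three limits are independent, $G\sim\mathcal N(0,\rho I/2)$, $G'\sim\mathcal N(0,\sigma^2/2)$, and
\[
\chi(\theta)=\max_{u\in\R}\Big\{\sqrt\rho\,\theta\cdot\beta_u+\frac\sigma\kappa\,\beta'_u-\kappa u^2\Big\},
\]
where $\beta$ and $\beta'$ are independent two-sided standard Brownian motions in $\R^d$ and $\R$.
\end{theorem}

By scaling, $\chi(\theta)$ has the law of $\kappa^{-1/3}(\rho+\sigma^2/\kappa^2)^{2/3}\max_u(\beta'_u-u^2)$. The law of this maximum is given in \cite{Gr}. Maximizing \eqref{expansion} over $\theta$ shows that the largest norm of a particle, centred at $vt$ and divided by $\sqrt t$, converges in law to $|G|+G'/\kappa$. For a catalyst at rest neither the $t^{1/2}$ term nor the $t^{1/3}$ term is present: the largest norm is $vt+\frac{d-1}{2\kappa}\log t$ up to a tight error \cite{NS}.

Both new terms come from the environment. Once $Y$ is fixed, only fluctuations of order one remain. Let $m_t=m_t(\theta,Y)$ be defined by $\nu_t(\{x:\theta\cdot x>m_t\})=1$, and let $\eta(dx):=\kappa\e^{-\kappa x}dx$.

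\begin{theorem}\label{t:cox}
Assume \eqref{A}. For almost every $Y$ the following hold.
\begin{itemize}
\item[(i)] The limit $h_s(x):=\lim_{T\to\infty}\e^{-\Lambda_T}Q_{s,T}1(x)$ exists for all $s\ge0$ and $x\in\R^d$. The process $W_t:=\langle h_t,Z_t\rangle$ is an $L^2(\PY)$-bounded martingale of mean one, and its limit $W$ satisfies $\{W>0\}=\cS$, $\PY$-a.s.
\item[(ii)] For every $\theta$, the image of $Z_t$ under $x\mapsto\theta\cdot x-m_t$ converges in distribution under $\PY$, in the vague topology, to a Cox process directed by $W\eta$. Moreover,
\[
\lim_{t\to\infty}\PY\big(H_t(\theta)\le m_t+x\big)=\EY\exp\big(-W\e^{-\kappa x}\big),\qquad x\in\R .
\]
\end{itemize}
\end{theorem}

Let $X$ be the super-Brownian motion with $X_0=\delta_0$ and branching mechanism $V_t(x)(z^2-z)$; see \cite{Dy} for its construction. Ren and Yang \cite{RY} found the limit of such a process at the front, for a catalyst at rest on the line, by Poissonizing it into a particle system. Their device carries Theorem \ref{t:cox} over to $X$.

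\begin{corollary}\label{c:super}
Assume \eqref{A}. For almost every $Y$ and every $\theta$, the image of $X_t$ under $x\mapsto\theta\cdot x-m_t$ converges in distribution, given $Y$, to $W^*\eta$. Here $W^*$ is the sum of a Poisson$(1)$ number of independent copies of $W$.
\end{corollary}

The proofs for a catalyst at rest use the ground state and the spectral gap of $\frac12\Delta+V$. Neither is available here. Passing to the frame of the catalyst does not help, since all particles then share the increments of $Y$. Instead we compare an excursion away from the catalyst with paths that stay close to it. This idea comes from the localized phase of pinning models \cite{GT}. It shows that $\Lambda$ is additive up to stationary errors, and it yields a Liouville theorem that identifies $h$ as the substitute for the ground state. The central limit theorem for $\Lambda$ then uses the dyadic decomposition known from the range of a random walk \cite{LG}. For the Poisson approximation we condition on an early time and bound a second moment, as in \cite{BH,Bo,Ni}. We do not compute $\lambda$ or $\sigma$, and we do not treat the case $\lambda=0$, which can occur only for $d\ge3$.

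Section \ref{s2} contains the estimates on $Q$. Theorem \ref{t:shape} and Theorem \ref{t:cox}(i) are proved in Section \ref{s3}, and the remaining results in Section \ref{s4}.

\section{Estimates on the Feynman--Kac propagator}\label{s2}

\subsection{Approximate additivity}

For integers $m\le n$, put
\[
\ell_{m,n}:=\inf_{x\in D_m}Q_{m,n}\1_{D_n}(x),\qquad A_{m,n}:=\log\ell_{m,n},\qquad\omega_m:=\max_{s,s'\in[m,m+2]}|Y_s-Y_{s'}|^2 .
\]
The variable $\ell_{m,n}$ depends only on the increments of $Y$ on $[m,n]$. We have $\ell_{m,m}=1$ and $\ell_{m,n}\ge\ell_{m,k}\ell_{k,n}$ for $m\le k\le n$. For $m<n$,
\begin{equation}\label{crude}
c\,(n-m)^{-d/2}\exp\Big(-\frac{|Y_n-Y_m|^2}{n-m}\Big)\le\ell_{m,n}\le\e^{b(n-m)}.
\end{equation}
The first lemma does not use \eqref{A}. It involves the sums
\[
\Gamma_{m,T}:=\sum_{m\le j\le T}\frac{\e^{\omega_j}}{\ell_{m,j}},\qquad\Gamma'_{m,n}:=\sum_{j=m}^n\frac{\e^{\omega_{j-2}}}{\ell_{j,n}} .
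\]

\begin{lemma}\label{l:contact}
Let $m\le n$ be integers.
\begin{itemize}
\item[(i)] Let $T\ge m$ be real, let $f\ge0$ be bounded, and put $\varphi_s:=Q_{s,T}f$. If $T\ge m+2$, then
\begin{equation}\label{int}
\int_{m+1}^{T-1}\sup_{D_a}\varphi_a\,da\le C\,\Gamma_{m,T}\inf_{D_m}\varphi_m .
\end{equation}
For all $r\in[m,(m+1)\wedge T]$ and $x\in\R^d$,
\begin{equation}\label{back}
\varphi_r(x)\le C\,P_{T-r}f(x)+C\,\Gamma_{m,T}\inf_{D_m}\varphi_m .
\end{equation}
\item[(ii)] For all $x\in\R^d$, $\ Q_{m,n}1(x)\le C+C\,\Gamma'_{m,n}\,Q_{m,n}\1_{D_n}(x)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For $\tau>1$, the Cauchy--Schwarz inequality gives $|y-x|^2/\tau\le|y-z|^2+|z-x|^2/(\tau-1)$. Hence
\[
p_1(y-z)\le\tau^{d/2}\,\e^{|z-x|^2/(2(\tau-1))}\,p_\tau(y-x).
\]
Let $j\ge m$ be an integer and let $a\in[j+1,j+2]$ with $a\le T-1$. Take $z\in D_a$, $x\in D_j$ and $\tau=a+1-j\in[2,3]$. Then
\[
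\varphi_a(z)\le\e^bP_1\varphi_{a+1}(z)\le C\e^{\omega_j}P_\tau\varphi_{a+1}(x)\le C\e^{\omega_j}\varphi_j(x).
\]
Since $\inf_{D_m}\varphi_m\ge\ell_{m,j}\inf_{D_j}\varphi_j$, summing over $j$ gives \eqref{int}.

If $T<m+2$, then \eqref{back} is trivial. Otherwise, along the Brownian path,
\[
\e^{\int_r^TV}\le\e^{2b}\,\e^{\int_{m+1}^{T-1}V}\le\e^{2b}\Big(1+\int_{m+1}^{T-1}V_a(B_a)\,\e^{\int_a^TV}da\Big).
\]
Multiply by $f(B_T)$, take expectations, and use the Markov property and \eqref{int}.

(ii) We may assume $n\ge m+2$. Then
\[
Q_{m,n}1\le\e^bQ_{m,n-1}1\le\e^b\Big(1+b\int_m^{n-1}Q_{m,a}\1_{D_a}\,da\Big).
\]
For $m+2\le j\le n$ and $a\in[j-2,j-1]$ we have $P_{j-a}\1_{D_j}\ge c\,\e^{-\omega_{j-2}}$ on $D_a$. Therefore
\[
Q_{m,n}\1_{D_n}\ge\ell_{j,n}\,Q_{m,j}\1_{D_j}\ge c\,\ell_{j,n}\,\e^{-\omega_{j-2}}\,Q_{m,a}\1_{D_a}.
\]
Insert this in the integral.
\end{proof}

The Appendix shows that $\lambda=\lim_n\EE A_{0,n}/n=\sup_n\EE A_{0,n}/n$. From now until the Appendix we assume \eqref{A}. Define
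\[
\Gamma_n:=\sum_{j\ge n}\frac{\e^{\omega_j}}{\ell_{n,j}},\qquad
\Gamma'_n:=\sum_{j\le n}\frac{\e^{\omega_{j-2}+\lambda(n-j)/4}}{\ell_{j,n}},\qquad
\xi_n:=\log(C_0\Gamma_n\Gamma_n'),\qquad\varepsilon_n:=\e^{\xi_n-\Lambda_n}.
\]
Here $C_0\ge1$ is fixed large enough to absorb the finitely many constants that arise below from Lemma \ref{l:contact}. Note that $\Gamma_n,\Gamma_n'\ge1$, and that $\Gamma_n$ depends only on the increments of $Y$ after time $n$.

\begin{lemma}\label{l:add}
The sequence $(\xi_n)$ is stationary, and $\EE\,\e^{p\xi_0}<\infty$ for some $p>0$. For integers $0\le m\le k\le n$,
\begin{gather}
\nu_n(D_n)\ge\e^{\Lambda_n}/(C\Gamma_n'),\label{mass}\\
0\le A_{m,n}-A_{m,k}-A_{k,n}\le\xi_k,\label{defect}\\
A_{m,n}\le\log Q_{m,n}1(Y_m)\le\log\|Q_{m,n}1\|_\infty\le A_{m,n}+\xi_m+\xi_n,\label{sandwich}\\
\Lambda_n\ge\Lambda_m+\lambda(n-m)/4-\xi_m-\xi_n.\label{grow}
\end{gather}
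\end{lemma}

\begin{proof}
Choose $K$ with $\EE A_{0,K}>\lambda K/2$. By \eqref{crude}, the function $q\mapsto\EE\,\ell_{0,K}^{-q}$ is finite near $0$, and its derivative at $0$ is $-\EE A_{0,K}$. So for small $q\in(0,1)$ we have $\EE\,\ell_{0,K}^{-2q}\le\e^{-q\lambda K}$, and also $\EE\,\ell_{0,1}^{-2q}+\EE\,\e^{2q\omega_0}<\infty$. Supermultiplicativity and independence give $\EE\,\ell_{0,n}^{-2q}\le C\e^{-q\lambda n}$. By the subadditivity of $x\mapsto x^q$ and the Cauchy--Schwarz inequality,
\[
\EE\,\Gamma_0^q+\EE\,(\Gamma_0')^q\le C\sum_{j\ge0}\e^{q\lambda j/4}\,\e^{-q\lambda j/2}<\infty .
\]
Hence $\EE\,\e^{q\xi_0/2}<\infty$.

By definition, $\Gamma_m\ell_{m,n}\ge1$ and $\Gamma_n'\ell_{m,n}\ge\e^{\lambda(n-m)/4}$. We can therefore absorb the additive constants in Lemma \ref{l:contact}, and we obtain
\begin{gather*}
Q_{m,n}1\le C\Gamma_n'\,Q_{m,n}\1_{D_n}\quad\text{on }D_m,\\
\|Q_{m,n}\1_{D_n}\|_\infty\le C\Gamma_m\ell_{m,n},\qquad\|Q_{m,n}1\|_\infty\le C\Gamma_m\inf_{D_m}Q_{m,n}1 .
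\end{gather*}
The first bound gives \eqref{mass}, and the first and third give \eqref{sandwich}. For $x\in D_m$, the first and second give
\[
Q_{m,n}\1_{D_n}(x)\le Q_{m,k}1(x)\,\|Q_{k,n}\1_{D_n}\|_\infty\le C\Gamma_k'\Gamma_k\,\ell_{k,n}\,Q_{m,k}\1_{D_k}(x).
\]
Taking the infimum over $x$ proves \eqref{defect}. Finally $\e^{\Lambda_n}\ge\nu_m(D_m)\ell_{m,n}$, which gives \eqref{grow}.
\end{proof}

By the Borel--Cantelli lemma and Fatou's lemma, almost surely
\begin{equation}\label{good}
\max_{0\le j\le n}\xi_j\le C\log n\ \text{ for large }n,\qquad\liminf_{n\to\infty}\xi_n<\infty,\qquad\varepsilon_n\to0 .
\end{equation}
In statements under $\PY$ we always take $Y$ such that \eqref{good} holds, $\Lambda_t/t\to\lambda$ and $Y_t/t\to0$. For $\varphi$ as in Lemma \ref{l:contact}(i) and $0\le n\le T$, we have $\varphi_0(0)\ge\nu_n(D_n)\inf_{D_n}\varphi_n$. By \eqref{mass}, the last terms in \eqref{int} and \eqref{back} thus satisfy
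\begin{equation}\label{eps}
C\,\Gamma_{n,T}\inf_{D_n}\varphi_n\le C\,\Gamma_n\inf_{D_n}\varphi_n\le\varepsilon_n\,\varphi_0(0).
\end{equation}

\subsection{A substitute for the ground state}

Let $\cH$ be the set of families $f=(f_s)_{s\ge0}$ of bounded nonnegative measurable functions such that $f_s=Q_{s,t}f_t$ for $s\le t$, and $\|f_t\|_\infty\to0$ as $t\to\infty$. Let $f\in\cH$. Applying Lemma \ref{l:contact}(i) to $f_T$ and letting $T\to\infty$, we get
\begin{equation}\label{Hbound}
\sup_{r\in[n,n+1]}\|f_r\|_\infty+\int_n^\infty\sup_{D_a}f_a\,da\le C\,\Gamma_n\inf_{D_n}f_n\le\varepsilon_nf_0(0).
\end{equation}

\begin{proposition}\label{p:h}
There is exactly one $h\in\cH$ with $h_0(0)=1$. Let $T_i\to\infty$, and let $f_i\ge0$ be bounded functions with $\nu_{T_i}(f_i)>0$. Suppose that
\begin{equation}\label{free}
\zeta^i_s(x):=\frac{P_{T_i-s}f_i(x)}{\nu_{T_i}(f_i)}\longrightarrow0\qquad\text{for all }s\ge0,\ x\in\R^d .
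\end{equation}
Then $Q_{s,T_i}f_i(x)/\nu_{T_i}(f_i)\to h_s(x)$ for all $s\ge0$ and $x\in\R^d$.
\end{proposition}

\begin{proof}
\emph{Uniqueness.} For $f\in\cH$, \eqref{Hbound} gives $f_0(0)=\nu_n(f_n)\le C\Gamma_n\e^{\Lambda_n}\inf_{D_n}f_n$. Together with \eqref{mass}, this shows that any $f,f'\in\cH$ satisfy
\begin{equation}\label{overlap}
\nu_n(f_n\wedge f_n')\ge\nu_n(D_n)\inf_{D_n}(f_n\wedge f'_n)\ge\e^{-\xi_n}\big(f_0(0)\wedge f_0'(0)\big).
\end{equation}
Let $h,h'\in\cH$ with $h_0(0)=h_0'(0)=1$. The functions $Q_{s,t}(h_t\wedge h_t')$ decrease in $t$, and their limits $g_s$ form an element of $\cH$ below both $h$ and $h'$. Put $f=h-g$ and $f'=h'-g$. These belong to $\cH$, they satisfy $f_0(0)=f_0'(0)$, and
\[
\nu_n(f_n\wedge f_n')=\nu_n(h_n\wedge h_n')-g_0(0)\longrightarrow0 .
\]
Since $\liminf\xi_n<\infty$, \eqref{overlap} forces $f_0(0)=f_0'(0)=0$. Then $f=f'=0$ by \eqref{Hbound}, so $h=h'$.

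\emph{Existence and convergence.} Put $\varphi_s^i:=Q_{s,T_i}f_i/\nu_{T_i}(f_i)$. By \eqref{back} and \eqref{eps}, $\varphi_n^i\le C\zeta_n^i+\varepsilon_n$. Every subsequence has a further subsequence along which, for each $n$, the function $\varphi_n^i\wedge\varepsilon_n$ converges weak-$*$ in $L^\infty(\R^d)$ to some $\psi_n$ with $0\le\psi_n\le\varepsilon_n$. For $s<n$,
\[
0\le\varphi_s^i-Q_{s,n}(\varphi_n^i\wedge\varepsilon_n)\le C\,Q_{s,n}\zeta_n^i\le C\e^{b(n-s)}\zeta_s^i\longrightarrow0 .
\]
The kernel $Q_{s,n}(x,\cdot)$ has an integrable density, so $\varphi_s^i\to h_s:=Q_{s,n}\psi_n$ pointwise along this subsequence. In particular $h_s$ does not depend on $n>s$. It follows that $h_s=Q_{s,t}h_t$, $h_0(0)=1$ and $\|h_s\|_\infty\le\e^b\varepsilon_{\lfloor s\rfloor+1}$. Thus $h\in\cH$, and uniqueness gives convergence of the whole sequence. The choice $f_i=1$ satisfies \eqref{free}, so $h$ exists and is the limit in Theorem \ref{t:cox}(i).
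\end{proof}

\section{Proof of Theorem \ref{t:shape}}\label{s3}

\subsection{The population near the catalyst}

\begin{proof}[Proof of Theorem \ref{t:cox}(i)]
Since $h\in\cH$, the process $W_t$ is a nonnegative martingale under every $\PY_{n,x}$, with mean $h_n(x)>0$. For $x\in D_n$, \eqref{moments} and \eqref{Hbound} give
\[
\EY_{n,x}W_t^2\le h_n(x)\Big(\|h_t\|_\infty+2b\int_n^t\sup_{D_a}h_a\,da\Big)\le h_n(x)\big(\|h_t\|_\infty+C\Gamma_nh_n(x)\big).
\]
So the martingale is bounded in $L^2$, and by the Cauchy--Schwarz inequality
\begin{equation}\label{PZ}
\PY_{n,x}(W>0)\ge c/\Gamma_n,\qquad x\in D_n .
\end{equation}
As $W_n\le\varepsilon_nN_n$, we have $\{W>0\}\subset\cS$.

For the converse, let $\cG_t:=\sigma(Y_s,Z_s:0\le s\le t)$. The variable $\Gamma_n$ is independent of $\cG_n$. By \eqref{PZ} and the branching property,
\[
\PP(W>0\mid\cG_n)\ge c\,\EE[1/\Gamma_0]>0\qquad\text{on }\{Z_n(D_n)\ge1\}.
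\]
Let $\tau_k$ be the $k$th branching time, so that $\tau_k\to\infty$. On $\{\tau_k<\infty\}$ there is a particle in $D_{\tau_k}$ at time $\tau_k$. Given $\cG_{\tau_k}$, a line of descent from it is in $D_n$ at time $n=\lceil\tau_k\rceil+1$ with probability at least $c$. Hence $\PP(W>0\mid\cG_{\tau_k})\ge c$ on $\{\tau_k<\infty\}$. On $\cS$ all the $\tau_k$ are finite, so L\'evy's zero--one law gives $W>0$ almost surely on $\cS$.
\end{proof}

By \eqref{PZ}, $\PY(\cS)>0$. If $d\le2$, then $B-Y$ is neighbourhood recurrent, so $\int_0^\infty V(B_s-Y_s)\,ds=\infty$ and $\PP(\cS)=1$.

\begin{lemma}\label{l:near}
There is a constant $C_1$ such that, almost surely on $\cS$, for all large integers $k$,
\[
k^{-C_1}\e^{\Lambda_k}\le Z_k\big(\BB(Y_k,C_1\log k)\big)\le N_k\le k^2\e^{\Lambda_k}.
\]
\end{lemma}

\begin{proof}
The last inequality follows from Markov's inequality and the Borel--Cantelli lemma. On $\cS$ we have $N_k\ge W_k/\varepsilon_k\ge k^{-C_2}\e^{\Lambda_k}$ for large $k$, with a suitable $C_2$.

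By \eqref{last}, the $\PY$-mean number of particles outside $\BB(Y_k,C_1\log k)$ is at most
\[
1+b\int_0^k\e^{\Lambda_s}\,\Pi_{0,0}\big(|B_{k-s}|>C_1\log k-R-|Y_k-Y_s|\big)\,ds .
\]
By \eqref{grow} and \eqref{good}, we can fix $L$ such that, for large $k$, we have $\e^{\Lambda_s}\le k^{-C_2-5}\e^{\Lambda_k}$ whenever $s\le k-L\log k$. By the Gaussian tail bound and the Borel--Cantelli lemma, $|Y_k-Y_s|\le C\log k$ for all $s\in[k-L\log k,k]$ and all large $k$. For these $s$ the probability in the integrand is at most $k^{-C_2-5}$, provided that $C_1$ is large. We also require $C_1\ge C_2+1$.

The mean above is then at most $k^{-C_2-3}\e^{\Lambda_k}$ for large $k$. Hence, almost surely, the number of these particles is eventually at most $k^{-C_2-1}\e^{\Lambda_k}$. Subtracting this from $N_k$ completes the proof.
\end{proof}

As $N$ is nondecreasing and $\Lambda$ is Lipschitz, the first assertion of Theorem \ref{t:shape} follows. For the second, note that almost surely, uniformly in $s\in[0,t]$,
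\begin{equation}\label{rough}
|Y_s|=o(t),\qquad r_t(s)=\kappa\sqrt{s(t-s)}+o(t).
\end{equation}
Thus $r_t(t/2)\sim vt$, while $r_t(s)\le(\sqrt3/2+o(1))vt$ for $s\notin[t/4,3t/4]$. For large $t$, the balls with such $s$ lie inside the ball with $s=t/2$.

\subsection{The upper bound}

For $0\le s\le n$, let
\[
\varrho_n(s):=R+\sqrt{2(n+1-s)\big(\Lambda_s+(d+3)\log n\big)},\qquad O_n:=\bigcup_{0\le s\le n}\BB(Y_s,\varrho_n(s)).
\]
Let $E_n$ be the event that the path $B$ is outside $O_n$ at some time in $[n,n+1]$. Particles do not die. By the many-to-one formula for paths, the $\PY$-probability that some particle is outside $O_n$ at some time in $[n,n+1]$ is at most
\[
\Pi_{0,0}\big[\e^{\int_0^{n+1}V};E_n\big]\le\e^b\,\Pi_{0,0}(E_n)+\e^b\int_0^n\Pi_{0,0}\big[V_s(B_s)\,\e^{\int_0^sV};E_n\big]ds .
\]
On $E_n\cap\{B_s\in D_s\}$ the path moves by at least $\varrho_n(s)-R$ during $[s,n+1]$. We use the bound
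\[
\Pi_{0,0}\Big(\sup_{a\le\tau}|B_a|\ge x\Big)\le C(1+x^2/\tau)^{d/2}\,\e^{-x^2/(2\tau)}.
\]
It shows that this displacement has probability at most $Cn^{d/2}n^{-d-3}\e^{-\Lambda_s}$. The case $s=0$ also bounds $\Pi_{0,0}(E_n)$. The total is at most $Cn^{-2}$. So, almost surely, $\operatorname{supp}Z_t\subset O_n$ for all large $n$ and all $t\in[n,n+1]$.

Let $t\in[n,n+1]$. For $s\in[t/4,3t/4]$, both $t-s$ and $\Lambda_s$ are of order $n$, so $\varrho_n(s)\le r_t(s)+C\log n$. The other balls of $O_n$ lie in $\BB(Y_{t/2},r_t(t/2))$ by \eqref{rough}. Hence every particle at time $t$ is within distance $C\log t$ of $K_t$.

\subsection{The lower bound}

Let $k\in[n/5,4n/5]$ be an integer, and write $r=r_n(k)$. Let $z\in\mathbb Z^d$ satisfy $|z-Y_k|\le r-L\log n$, where $L>C_1+1$ is a constant. Consider a particle in $\BB(Y_k,C_1\log k)$ at time $k$. Follow one line of descent from it; this is a Brownian motion. Put $\delta=(L-C_1-1)\log n$. The line stays in $\BB(z,2)$ throughout $[n,n+1]$ with probability at least
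\[
c\,n^{-d/2}\exp\Big(-\frac{(r-\delta)^2}{2(n-k)}\Big)\ge c\,n^{-d/2}\exp\Big(-\Lambda_k+\frac{r\delta}{2(n-k)}\Big)\ge c\,n^{-d/2}\,\e^{-\Lambda_k}\,\e^{\sqrt\lambda\,\delta/3}
\]
for large $n$. Fix $L$ so large that this is at least $n^{C_1+1}\e^{-\Lambda_k}$.

Given $Y$ and $Z_k$, these lines of descent are independent. If there are at least $k^{-C_1}\e^{\Lambda_k}$ of them, they all fail with probability at most $\e^{-n}$. There are $O(n^{d+1})$ pairs $(k,z)$. By Lemma \ref{l:near} and the Borel--Cantelli lemma, almost surely on $\cS$ and for all large $n$, every such ball $\BB(z,2)$ is occupied throughout $[n,n+1]$.

Now let $t\in[n,n+1]$ and $x\in K_t$. By \eqref{rough}, $x\in\BB(Y_s,r_t(s))$ for some $s\in[t/4,3t/4]$. For $k=\lfloor s\rfloor$ we have $|r_t(s)-r_n(k)|\le C$ and $|Y_s-Y_k|^2\le\omega_k\le\xi_k\le C\log n$. So $x$ is within $C\log n$ of one of the points $z$ above, and hence of a particle. This completes the proof of Theorem \ref{t:shape}.\qed

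\section{Proofs of Theorems \ref{t:fluct} and \ref{t:cox}}\label{s4}

\subsection{A central limit theorem for the growth}

Put $\Xi_t:=(Y_t,\Lambda_t-\lambda t)$ and $\Xi_{m,n}:=(Y_n-Y_m,\,A_{m,n}-\lambda(n-m))$. For intervals with disjoint interiors, the variables $\Xi_{m,n}$ are independent. By \eqref{defect}, \eqref{sandwich} and the Lipschitz property of $\Lambda$,
\begin{equation}\label{approx}
\big\|\Xi_t-\Xi_s-\Xi_{\lceil s\rceil,\lfloor t\rfloor}\big\|_{L^4}\le C,\qquad s\ge0,\ t\ge s+2 .
\end{equation}

\begin{lemma}\label{l:clt}
We have $\EE|\Xi_t-\Xi_s|^4\le C(t-s)^2$ for $0\le s\le t$. There is $\sigma\in(0,\infty)$ such that $n^{-1/2}\Xi_{0,n}$ converges in law to the centred Gaussian vector with covariance $\operatorname{diag}(\rho I,\sigma^2)$. Moreover $\operatorname{Var}(\Lambda_t)/t\to\sigma^2$.
\end{lemma}

\begin{proof}
\emph{Moments.} By \eqref{defect}, $\EE A_{0,n}$ is superadditive and $\EE A_{0,n}+\EE\xi_0$ is subadditive. Hence
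\begin{equation}\label{mean}
\lambda n-\EE\xi_0\le\EE A_{0,n}\le\lambda n .
\end{equation}
For a dyadic interval $[m,n]$ with midpoint $k$, call $A_{m,n}-A_{m,k}-A_{k,n}$ its defect. Then $A_{0,2^k}$ is the sum of the $2^k$ variables $A_{i,i+1}$ and of the defects of all dyadic subintervals of lengths $2,4,\dots,2^k$. The defects at a given length are i.i.d., with $L^4$ norm at most $\|\xi_0\|_{L^4}$. Therefore
\[
\|A_{0,2^k}-\EE A_{0,2^k}\|_{L^4}\le C\sum_{j=0}^k2^{(k-j)/2}\le C\,2^{k/2}.
\]
Expanding $n$ in base two and using \eqref{defect} and \eqref{mean}, we get $\|A_{0,n}-\lambda n\|_{L^4}\le C\sqrt n$. The fourth moment bound follows from \eqref{approx} if $t-s\ge2$, and from the Lipschitz property otherwise.

\emph{Covariance.} The standard deviation $s_k$ of $A_{0,2^k}$ satisfies $|s_{k+1}-\sqrt2\,s_k|\le\|\xi_0\|_{L^2}$. So $2^{-k/2}s_k$ converges to some $\sigma\in[0,\infty)$.

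On $[0,n]$ write $Y_s=Y_s^\circ+(s/n)Y_n$, where the bridge $Y^\circ$ is independent of $Y_n$. For $x,y\in D$, the density of $Q_{0,n}(x,\cdot)$ at $Y_n+y$ is
\[
p_n(Y_n+y-x)\;\mathrm E\exp\int_0^nV\Big(x+\frac sn(y-x)+B_s^\circ-Y_s^\circ\Big)ds,
\]
where $\mathrm E$ averages over a standard Brownian bridge $B^\circ$. The second factor depends on $Y$ only through $Y^\circ$. The logarithm of the first differs from $\log p_n(0)$ by at most $|Y_n|^2/n+4R^2$. Thus $A_{0,n}$ is within a bounded $L^2$ distance of a function of $Y^\circ$, and $\operatorname{Cov}(A_{0,n},Y_n)=O(\sqrt n)$.

\emph{Convergence.} Cut $[0,n]$ into blocks whose common length $K$ is a power of two of order $n^{3/4}$, with one shorter block left over. The defects at the cut points, the centring errors from \eqref{mean} and the last block together contribute $O(n^{3/8})$ in $L^1$. Lyapunov's central limit theorem applies to the remaining i.i.d.\ vectors, by the fourth moment bound. The same bound and \eqref{approx} give $\operatorname{Var}(\Lambda_t)/t\to\sigma^2$.

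\emph{Positivity of $\sigma$.} Fix an integer $L\ge2$, let $0\le j\le n-L$, and put $y:=Y_{j+1}-Y_j$. Start a Brownian motion at time $j$ with law $\e^{-\Lambda_j}\nu_j$, and let $\pi$ be the probability that it lies in $D_s$ for some $s\in[j+1,j+L]$. Then
\[
\Lambda_{j+L}-\Lambda_j\le b+\log(1+\e^{bL}\pi).
\]
Let $\bar\pi(y):=\EE[\pi\mid y]$. Changing $y$ translates the path $(Y_s)_{s\ge j+1}$. So $\int_{\R^d}\bar\pi(y)\,dy$ is the mean volume of the $R$-neighbourhood of a Brownian path of variance $1+\rho$ and duration $L-1$. This is finite and does not depend on $j$. The set $\{\bar\pi>\e^{-bL}\}$ therefore has Lebesgue measure bounded in terms of $L$. Hence $\PP(\bar\pi(y)\le\e^{-bL})\ge q_L$ for some $q_L>0$ independent of $j$.

We have $\Lambda_n\le\Lambda_{j+L}+\log\|Q_{j+L,n}1\|_\infty$. Both $\Lambda_j$ and the last term are independent of $y$. On $\{\bar\pi(y)\le\e^{-bL}\}$, Jensen's inequality, \eqref{sandwich} and \eqref{mean} give
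\[
\EE[\Lambda_n\mid y]\le\lambda(n-L)+4\,\EE\xi_0+b+\log2 .
\]
Since $\EE\Lambda_n\ge\lambda n-\EE\xi_0$, we can fix $L$ so that the right side is at most $\EE\Lambda_n-1$. Then $\operatorname{Var}\EE[\Lambda_n\mid Y_{j+1}-Y_j]\ge q_L$. For different $j$ these conditional expectations are independent. Bessel's inequality gives $\operatorname{Var}\Lambda_n\ge q_L(n-L)$, so $\sigma>0$.
\end{proof}

\subsection{Proof of Theorem \ref{t:fluct}}

For $|u|\le t^{1/3}/2$, put $s(u):=t/2+t^{2/3}u$ and
\[
\Xi^t_u=(y_u,a_u):=t^{-1/3}\big(\Xi_{s(u)}-\Xi_{t/2}\big).
\]
By \eqref{approx} and Lemma \ref{l:clt}, with Kolmogorov's criterion for tightness,
\begin{equation}\label{fclt}
\big(t^{-1/2}\Xi_{t/2},\ \Xi^t\big)\Longrightarrow\big((G,G'),\ (\sqrt\rho\,\beta,\sigma\beta')\big)
\end{equation}
locally uniformly in $u$. The two limits are independent because, for fixed $L$, replacing $\Xi_{t/2}$ by $\Xi_{s(-L)}$ changes the first component by $o(1)$ in probability.

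For each fixed $k$, the finite-dimensional marginals in \eqref{fclt} are within $o(1)$ in $L^1$ of functions of the increments of $Y$ after time $k$. These increments are independent of $\cG_k$. Since $\cS$ can be approximated by events of $\cG_k$, \eqref{fclt} also holds under $\PP(\,\cdot\mid\cS)$.

The fourth moment bound and chaining give $\EE\sup_{|u|\le r}|\Xi_u^t|^4\le Cr^2$. Summing over dyadic $r$, we obtain, for $\varepsilon>0$ and $L\ge1$,
\begin{equation}\label{loc}
\PP\big(|\Xi_u^t|>\varepsilon u^2\ \text{for some }|u|\ge L\big)\le C\varepsilon^{-4}L^{-6}.
\end{equation}

Write $g:=\Lambda_{t/2}-\lambda t/2$ and $r:=r_t(t/2)=\sqrt{t\Lambda_{t/2}}$. Then $r=vt+g/\kappa+O(g^2/t)$, and $g^2/t$ is tight. Direct expansion gives
\[
r_t(s(u))^2=r^2+t^{4/3}\Delta_u,\qquad\Delta_u:=(1-2t^{-1/3}u)\,a_u-2t^{-2/3}g\,u-2\lambda u^2 .
\]
By \eqref{var} and \eqref{expansion}, on $\cS$ we have $\chi_t(\theta)=\max_uF_t(u,\theta)+o(1)$ in probability, uniformly in $\theta$, where
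\[
F_t(u,\theta):=\theta\cdot y_u+t^{-1/3}\Big(\sqrt{r^2+t^{4/3}\Delta_u}-r\Big).
\]
Note that $2r/t\to\kappa$ and $t^{-2/3}g\to0$ in probability, and that $2\lambda/\kappa=\kappa$. For fixed $L$, a Taylor expansion therefore gives
\[
\sup_{|u|\le L,\ \theta}\big|F_t(u,\theta)-\big(\theta\cdot y_u+a_u/\kappa-\kappa u^2\big)\big|\longrightarrow0\qquad\text{in probability.}
\]
For all $u$, concavity of the square root gives $F_t(u,\theta)\le|y_u|+t\Delta_u/(2r)$. Also $|1-2t^{-1/3}u|\le2$. Apply \eqref{loc} with a small fixed $\varepsilon$. With probability at least $1-CL^{-6}-o(1)$, we then have
\[
F_t(u,\theta)<0=F_t(0,\theta)\qquad\text{for all }|u|\ge L\text{ and all }\theta .
\]
So the maximum may be restricted to $|u|\le L$. The same holds for the maximum defining $\chi$, because Brownian motion grows more slowly than $u^2$. The theorem follows from \eqref{fclt} by letting $t\to\infty$ and then $L\to\infty$.\qed

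\subsection{Proofs of Theorem \ref{t:cox}(ii) and Corollary \ref{c:super}}

Fix $Y$ and $\theta$, and let $\mu_t(r):=\nu_t(\{x:\theta\cdot x>r\})$.

\begin{lemma}\label{l:tail}
We have $m_t/t\to v$, and $\mu_t(m_t+x)\to\e^{-\kappa x}$ for every $x\in\R$.
\end{lemma}

\begin{proof}
Let $\bar\Phi$ be the standard Gaussian tail. By \eqref{last},
\begin{equation}\label{mu}
\mu_t(r)=\bar\Phi\Big(\frac r{\sqrt t}\Big)+\int_0^tds\int\nu_s(dz)\,V_s(z)\,\bar\Phi\Big(\frac{r-\theta\cdot z}{\sqrt{t-s}}\Big).
\end{equation}
Suppose that $r/t\to w>0$, and put $J(\alpha,w):=\lambda\alpha-w^2/(2(1-\alpha))$. The times with $s/t$ in a set $I$ contribute at most $\exp(t\sup_{\alpha\in I}J(\alpha,w)+o(t))$ to \eqref{mu}, and the first term is $\exp(tJ(0,w)+o(t))$. Conversely, \eqref{mass} at time $\lfloor t/2\rfloor$, followed by free Brownian motion, gives $\mu_t(r)\ge\exp(tJ(1/2,w)+o(t))$. Now
\[
J(1/2,w)=v^2-w^2,\qquad J(\alpha,v)=-\frac{\lambda(1-2\alpha)^2}{4(1-\alpha)} .
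\]
It follows that $\mu_t(wt)\to\infty$ for $w<v$ and $\mu_t(wt)\to0$ for $w>v$. Hence $m_t/t\to v$.

It also follows that, for $r=m_t$ and for $r=m_t+x$, the first term in \eqref{mu} and the times with $|s/t-1/2|>\varepsilon$ contribute $o(1)$. For the remaining $s$ and for $z\in D_s$, replacing $m_t$ by $m_t+x$ multiplies the integrand by
\[
\exp\Big(-x\,\frac{m_t-\theta\cdot z}{t-s}+o(1)\Big)=\exp\big(-\kappa x+O(\varepsilon)+o(1)\big).
\]
Since $\mu_t(m_t)=1$ and $\varepsilon$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cox}(ii)]
Let $u:\R\to[0,1]$ vanish on a left half-line and have finitely many discontinuities. Put $f_t(x):=u(\theta\cdot x-m_t)$ and $I:=\int u\,d\eta$. By Lemma \ref{l:tail}, $\nu_t(f_t)\to I$. We claim that
\begin{equation}\label{laplace}
\EY\prod_{x\in Z_t}\big(1-f_t(x)\big)\longrightarrow\EY\e^{-IW}.
\end{equation}
The choice $u=1-\e^{-g}$ with $g\in C_c^+(\R)$ then gives convergence of the Laplace functionals, and $u=\1_{(x,\infty)}$ gives the limit law of the maximum.

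The claim is clear if $I=0$, so let $I>0$ and $\varphi_s:=Q_{s,t}f_t$. Since $m_t\sim vt$, we have $P_{t-s}f_t(x)\to0$ locally uniformly in $(s,x)$. Proposition \ref{p:h} therefore gives $\varphi_k(x)\to Ih_k(x)$ for each fixed integer $k$ and each $x$. Define
\[
w_{k,t}(x):=1-\EY_{k,x}\prod_{z\in Z_t}\big(1-f_t(z)\big).
\]
By the Bonferroni inequalities and \eqref{moments},
\[
0\le\varphi_k(x)-w_{k,t}(x)\le\int_k^tQ_{k,a}(V_a\varphi_a^2)(x)\,da\le b\,\varphi_k(x)\int_k^t\sup_{D_a}\varphi_a\,da .
\]
We split the last integral into three parts. The part over $[k+1,t-1]$ is at most $\varepsilon_k\varphi_0(0)$, by \eqref{int} and \eqref{eps}. The part over $[k,k+1]$ is at most $\varepsilon_k\varphi_0(0)+o(1)$, by \eqref{back} and \eqref{eps}. The part over $[t-1,t]$ is $o(1)$, because there $D_a$ is at distance of order $t$ from the support of $f_t$. As $\varphi_0(0)\to I$, we obtain
\[
(1-2bI\varepsilon_k)\,Ih_k(x)\le\liminf_{t\to\infty}w_{k,t}(x)\le\limsup_{t\to\infty}w_{k,t}(x)\le Ih_k(x)\le I\varepsilon_k .
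\]
By the branching property, the left side of \eqref{laplace} equals $\EY\prod_{x\in Z_k}(1-w_{k,t}(x))$. For large $k$, its limit points thus lie between
\[
\EY\prod_{x\in Z_k}\big(1-Ih_k(x)\big)\qquad\text{and}\qquad\EY\exp\big(-(1-2bI\varepsilon_k)\,IW_k\big).
\]
Both tend to $\EY\e^{-IW}$ as $k\to\infty$, since $\|h_k\|_\infty\le\varepsilon_k\to0$ and $W_k\to W$. This proves \eqref{laplace}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:super}]
Given $Y$, the Laplace functional of $X_t$ at $f$ is $\e^{-w_0(0)}$, where $w$ is the unique bounded nonnegative solution of
\[
w_s=P_{t-s}f-\int_s^tP_{a-s}\big(V_a(w_a^2-w_a)\big)\,da .
\]
If $0\le f\le1$, McKean's formula shows that $1-\EY_{s,x}\prod_{z\in Z_t}(1-f(z))$ solves the same equation. Let $u\in C_c^+(\R)$ with $u\le1$, and define $f_t$ and $I$ as above. By \eqref{laplace}, for every $q\in[0,1]$,
\[
\EY\e^{-q\langle f_t,X_t\rangle}\longrightarrow\exp\big(-\EY[1-\e^{-qIW}]\big)=\EY\e^{-qIW^*}.
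\]
The variables $\langle f_t,X_t\rangle$ have bounded means $\nu_t(f_t)$, so they are tight. A Laplace transform is determined by its values on $[0,1]$. Hence $\langle f_t,X_t\rangle$ converges in law to $IW^*$. Convergence in law of the integrals of all functions in $C_c^+(\R)$ is equivalent to vague convergence in distribution \cite[Theorem 4.11]{Ka}.
\end{proof}

\appendix
\section{Appendix}

\begin{proof}[Proof of Proposition \ref{p:lambda}]
The array $(A_{m,n})$ is superadditive, stationary and ergodic, and it is integrable by \eqref{crude}. By Kingman's theorem, $A_{0,n}/n$ converges almost surely and in $L^1$ to $\lambda:=\sup_n\EE A_{0,n}/n$. By \eqref{crude}, $\lambda\in[0,b]$.

Almost surely, for large $n$, we have $\omega_j\le C\log n$ for $-2\le j\le n$, and $|Y_j-Y_i|^2\le C(j-i)\log n$ for $0\le i<j\le n$. Then $\Gamma_{0,n}+\Gamma'_{0,n}\le n^C$ by \eqref{crude}. Lemma \ref{l:contact}(ii), followed by \eqref{back} with $f=\1_{D_n}$, gives
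\[
\ell_{0,n}\le\e^{\Lambda_n}\le n^C(1+\ell_{0,n}).
\]
Hence $\Lambda_t/t\to\lambda$ almost surely, and also in $L^1$ because $0\le\Lambda_t\le bt$.

For the lower bound, let $g\in C_c^\infty(\R^d)$ with $\int g^2=1$, and let $\gamma$ be the probability density proportional to $\exp(-\sqrt{1+|x|^2})$. For $\varepsilon\in(0,1)$, put
\[
\phi:=\big((1-\varepsilon)g^2+\varepsilon\gamma\big)^{1/2},\qquad U:=(1+\rho)\nabla\log\phi .
\]
The vector field $U$ is bounded and Lipschitz. Given $Y$, let $\tilde B$ solve $d\tilde B_s=U(\tilde B_s-Y_s)\,ds+dB_s$ with $\tilde B_0=0$. Girsanov's theorem and Jensen's inequality give
\[
\EE\Lambda_t\ge\EE\int_0^t\Big(V-\frac12|U|^2\Big)(\tilde B_s-Y_s)\,ds .
\]
The process $\tilde B-Y$ has generator $\frac{1+\rho}2\Delta+U\cdot\nabla$, so it is ergodic with invariant density $\phi^2$. Dividing by $t$ and letting $t\to\infty$, we get
\[
\lambda\ge\int V\phi^2-\frac{(1+\rho)^2}2\int|\nabla\phi|^2 .
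\]
Since $|\nabla\phi|^2\le(1-\varepsilon)|\nabla g|^2+\varepsilon|\nabla\sqrt\gamma|^2$, letting $\varepsilon\to0$ proves the stated bound.

If $d\le2$, there are functions in $C_c^\infty(\R^d)$ that equal $1$ on $D$ and have arbitrarily small Dirichlet energy. So the supremum is positive. In any dimension it becomes positive when $V$ is multiplied by a large constant.
\end{proof}

\end{document}
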